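\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{corollaryA}[theoremA]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\hAut}{hAut}
\DeclareMathOperator*{\colim}{colim}
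\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\Top}{\mathbf{Top}}

\title{Making functors continuous without cylinders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blom proved that a homotopy functor from a small topological category to a good topological model category is equivalent to a continuous functor, provided that the source has tensors or cotensors by the interval. We prove this under a weaker, local hypothesis on the source. The new hypothesis holds for every full subcategory of finite CW complexes, and for these sources the target may be any topological model category. As a corollary, the monoid of self-homotopy equivalences of a finite complex has the same classifying space, up to weak equivalence, as its underlying discrete monoid.
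\end{abstract}

\section{Introduction}

Let $\cC$ be a small topological category with underlying ordinary category $\cC_0$, and let $\cN$ be a topological model category. A functor $\cC_0\to\cN$ is a \emph{homotopy functor} if it takes homotopy equivalences to weak equivalences. Continuous functors have this property, and this paper is about the converse. Motivated by Goodwillie calculus, Blom \cite[Thm.\ A]{Blom} showed that every homotopy functor is equivalent to a continuous one under two hypotheses: $\cC$ has tensors or cotensors by the unit interval $I$, and $\cN$ satisfies a condition called \emph{goodness}.

The first hypothesis turns homotopies into morphisms, to which a functor can then be applied. It excludes the category of closed surfaces, the category of finite complexes of dimension at most $d$ for $d\geq1$, and the monoid of self-maps of a sphere (Example \ref{ex:no-cylinders}). Adjoining the missing cylinders does not help, since the given functor is not defined on them. On such categories it is not even evident that a homotopy functor $F$ identifies homotopic maps in the homotopy category of $\cN$.

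There is, however, a second mechanism that can force it to do so. Let $\varphi\colon c\to c$ be a homotopy equivalence of a manifold that collapses a small disc. If $f,g\colon x\to c$ differ by a homotopy that moves points only within this disc, then $\varphi f=\varphi g$, so $F(f)$ and $F(g)$ agree in the homotopy category. In Definition \ref{def:local-path} we introduce a condition, that of having \emph{local path objects}, which covers both mechanisms and accounts for all higher homotopies. Our main result has two parts.

\begin{theoremA}\label{thm:A}
Let $\cC$ be a small topological category such that $\cC$ or $\cC^\op$ has local path objects, and let $\cN$ be a topological model category. Suppose that $\cN$ is good, or that the hom-spaces of $\cC$ have the homotopy type of CW complexes. Then a functor $\cC_0\to\cN$ is equivalent to a continuous functor if and only if it is a homotopy functor. Moreover, the forgetful functor from continuous functors to homotopy functors becomes an equivalence of $\infty$-categories after inverting the pointwise weak equivalences.
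\end{theoremA}

\begin{theoremA}\label{thm:B}
The following small topological categories have local path objects:
\begin{enumerate}[(i),noitemsep]
\item any category with cotensors by $I$;
\item any full subcategory of locally contractible compact Hausdorff spaces;
\item any full subcategory of pointed compact ANRs and pointed maps;
\item any full subcategory of closed smooth manifolds and smooth maps, with the $C^\infty$-topology.
\end{enumerate}
In (ii)--(iv), one may also pass to any subcategory whose hom-spaces are unions of path components of the original ones.
\end{theoremA}

Blom's theorem is the combination of case (i) with a good target. In the other cases the set of objects is arbitrary and may consist of a single space. For the spaces most often used in homotopy theory, both of his hypotheses disappear.

\begin{corollaryA}\label{cor:C}
Let $\cC$ be any small full subcategory of finite CW complexes, or more generally of compact ANRs, either pointed or unpointed. Let $\cN$ be any topological model category. Then a covariant or contravariant functor from $\cC_0$ to $\cN$ is equivalent to a continuous functor if and only if it is a homotopy functor. The same holds for any small full subcategory of closed smooth manifolds and smooth maps.
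\end{corollaryA}

We show by examples that the alternative ``good target or CW hom-spaces'' cannot be omitted from Theorem \ref{thm:A}, even if $\cC$ has tensors by $I$. We also show that the conclusion of Theorem \ref{thm:A} can fail for $\cN=\Top$ if either compactness or local contractibility is omitted from Theorem \ref{thm:B}(ii).

Theorem \ref{thm:A} rests on the following statement about Dwyer--Kan localizations.

\begin{theoremA}\label{thm:D}
If $\cC$ or $\cC^\op$ has local path objects, then $\cC_0\to\cC$ exhibits $\cC$ as the $\infty$-categorical localization of $\cC_0$ at the homotopy equivalences.
\end{theoremA}

In the presence of (co)tensors this is due to Lurie \cite[Prop.\ 1.3.4.7]{HA}; see also \cite[\S3.3]{Blom}. Hinich \cite{Hinich} works with the more general weak path functors. Arakawa, Carranza and Kapulkin \cite{ACK} compute the mapping spaces of a localization from resolutions of the target object, and obtain localization theorems for enriched categories by using cotensors as resolutions. In these results, all homotopies of maps into $c$ are captured by one diagram of objects equivalent to $c$. We ask for such diagrams only locally, with no compatibility between them, and this is what makes the condition verifiable in cases (ii)--(iv). To our knowledge, those cases of Theorems \ref{thm:A} and \ref{thm:D} are new. Earlier results on replacing homotopy functors by simplicial ones, such as \cite[\S6]{RSS} and \cite[Lem.\ 4.2]{BR}, also rely on (co)tensors.

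For a category with one object, Theorem \ref{thm:D} gives the following. Here $\hAut(X)$ is the topological monoid of self-homotopy equivalences of $X$, and $(-)^\delta$ denotes the discrete topology.

\begin{corollaryA}\label{cor:E}
For every locally contractible compact Hausdorff space $X$, the map
\[B(\hAut(X)^\delta)\to B\hAut(X)\]
is a weak homotopy equivalence. The same holds for the monoid of smooth self-homotopy equivalences of a closed smooth manifold.
\end{corollaryA}

This is an analogue of the Mather--Thurston theorem \cite{Thurston,McDuff}, by which the corresponding map for the homeomorphism group of a closed manifold is a homology isomorphism.

The proofs have three ingredients. To prove Theorem \ref{thm:B}, we cut families of maps into pieces with small support. For this we use Thurston's fragmentation homotopy, as described in \cite{Mather} and \cite[\S2.1]{Nariman}, adapted so that supports are measured in the target. To prove Theorem \ref{thm:D}, we imitate the standard proof that a truncated sheaf with contractible stalks is contractible (cf.\ \cite[\S6.5.2]{HTT}). Finally, the continuous replacement in Theorem \ref{thm:A} is the bar construction that Blom uses in the simplicial setting.

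\subsection*{Overview of the paper}
Section \ref{sec:prelim} collects what we need about localizations and bar constructions. In Section \ref{sec:homotopy} we define local path objects and prove Theorems \ref{thm:D} and \ref{thm:A}. Section \ref{sec:compact} contains the geometric arguments, which give Theorem \ref{thm:B} and the two corollaries. The counterexamples are in Section \ref{sec:counter}.

\subsection*{Notation and terminology}
We write $\Top$ for the category of compactly generated weak Hausdorff spaces, with the Quillen model structure unless stated otherwise. Topological (model) categories are (model) categories enriched in $\Top$. We use the following conventions.
\begin{itemize}[noitemsep]
\item Model categories have functorial factorizations, and $Q$ denotes a cofibrant replacement functor, which need not be continuous.
\item $\Fun(\cC,\cN)$ is the category of continuous functors, and $G_0\colon\cC_0\to\cN$ is the ordinary functor underlying a continuous functor $G$.
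\item Two functors are \emph{equivalent} if a zigzag of natural pointwise weak equivalences connects them.
\item A \emph{homotopy equivalence} in $\cC$ is a morphism that is invertible in $\pi_0\cC$.
\item $\Delta[n]$ is the simplicial $n$-simplex and $\Delta^n$ is its realization.
\item A space is \emph{locally contractible} if every neighbourhood $U$ of a point contains a neighbourhood $V$ of that point such that $V\to U$ is null-homotopic.
\item ANRs are metrizable. They are locally contractible, and they include finite CW complexes and compact topological manifolds.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

In this section, $\cC$ is a small topological category and $\cN$ is a topological model category. The arguments here are standard.

\subsection{Presheaves and localization}

Let $\cS$ be the $\infty$-category of spaces and let $\cP=\Fun(\cC_0^\op,\cS)$. We regard simplicial presheaves on $\cC_0$ as objects of $\cP$. Each object $c$ gives an inclusion of simplicial presheaves
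\[\eta_c\colon y_c=\cC_0(-,c)\longrightarrow Y_c=\Sing\cC(-,c),\]
whose image consists of the constant simplices.

Call $Z\in\cP$ \emph{local} if it takes homotopy equivalences to equivalences. For example, $Y_c$ is local. A map $K\to K'$ is a \emph{local equivalence} if $\Map_\cP(K',Z)\to\Map_\cP(K,Z)$ is an equivalence for every local $Z$. It is enough to test this on local presheaves that are $n$-truncated for some $n$. Indeed, $Z$ is the limit of its pointwise Postnikov truncations, and these are local if $Z$ is.

Let $\gamma\colon\cC_0\to\cD$ be the $\infty$-categorical localization at the homotopy equivalences, and let $\cC_\infty$ be the homotopy coherent nerve of $\cC$. The functor $\cC_0\to\cC_\infty$ induces a functor $\cD\to\cC_\infty$. We say that \emph{$\cC$ is the localization of $\cC_0$} if this functor is an equivalence. This property holds for $\cC$ if and only if it holds for $\cC^\op$.

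\begin{lemma}\label{lem:localization}
The category $\cC$ is the localization of $\cC_0$ if and only if $\eta_c$ is a local equivalence for every object $c$.
\end{lemma}

\begin{proof}
Restriction along $\gamma$ identifies $\Fun(\cD^\op,\cS)$ with the full subcategory of local presheaves. The map $\eta_c$ factors as
\[y_c\to\Map_\cD(\gamma-,\gamma c)\to Y_c.\]
The first map is a local equivalence by the Yoneda lemma. The second is a map between local presheaves, so it is an equivalence if and only if $\eta_c$ is a local equivalence. The condition in the lemma thus says that $\cD\to\cC_\infty$ is fully faithful, and this functor is always essentially surjective.
\end{proof}

\subsection{Model categories}

Following \cite[Def.\ 2.23]{Blom}, we call $\cN$ \emph{good} if two conditions hold. First, the continuous functors from any small topological category to $\cN$ carry the projective model structure. Second, restriction along a continuous functor of small topological categories that is bijective on objects and a weak equivalence on hom-spaces is a right Quillen equivalence. The category $\Top$ is good. We use goodness only through the following result.

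\begin{proposition}[{\cite[Prop.\ 2.24]{Blom}}]\label{prop:good}
Let $\cN$ be good and let $F\colon\cC_0\to\cN$ be projectively cofibrant. Then $A\mapsto\int^{\cC_0}A\otimes F$ takes pointwise weak equivalences of functors $\cC_0^\op\to\Top$ to weak equivalences in $\cN$.
\end{proposition}

We also use two facts that hold in every simplicial model category \cite[\S\S9.5, 9.7]{Hirschhorn}, and hence in every topological one. Homotopy equivalences between arbitrary objects are weak equivalences. A map between cofibrant objects is a weak equivalence if and only if $\cN(-,T)$ takes it to a weak equivalence for every fibrant $T$.

\subsection{Bar constructions}

For functors $A\colon\cC_0^\op\to\Top$ and $F\colon\cC_0\to\cN$, let $B(A,F)$ be the realization of the simplicial object
\[[n]\mapsto\coprod_{c_0\to\cdots\to c_n}A(c_n)\otimes F(c_0).\]
It depends continuously on $A$. Its $n$-skeleton is obtained from its $(n-1)$-skeleton by attaching $(\partial\Delta^n\to\Delta^n)\otimes A(c_n)\otimes F(c_0)$ for each chain of $n$ non-identity morphisms. The augmentation $B(\cC_0(-,c),F)\to F(c)$ is a homotopy equivalence, by the usual extra degeneracy. For every object $T$ of $\cN$ we have
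\begin{equation}\label{eq:tot}
\cN(B(A,F),T)\cong\Tot\Big([n]\mapsto\prod_{c_0\to\cdots\to c_n}\Map\big(A(c_n),\cN(F(c_0),T)\big)\Big).
\end{equation}
This cosimplicial space is Reedy fibrant, since its matching maps are projections.

\begin{lemma}\label{lem:bar-local}
Let $F$ be a pointwise cofibrant homotopy functor and let $K\to K'$ be a local equivalence of simplicial presheaves. Then $B(|K|,F)\to B(|K'|,F)$ is a weak equivalence.
\end{lemma}

\begin{proof}
Both objects are cofibrant, by the skeletal filtration. If $T$ is fibrant, then $Z=\Sing\cN(F(-),T)$ is a local presheaf of Kan complexes. For $A=|K|$, the singular complex of the right-hand side of \eqref{eq:tot} is the simplicial set of maps from the bar resolution of $K$ to $Z$. The bar resolution is a projectively cofibrant replacement, so this simplicial set models $\Map_\cP(K,Z)$. Hence $\cN(-,T)$ takes the map in question to a weak equivalence.
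\end{proof}

\begin{lemma}\label{lem:bar-weight}
Let $F$ be pointwise cofibrant and let $A\to A'$ be a pointwise weak equivalence. Suppose that $\cN$ is good, or that each $A(c)\to A'(c)$ is a homotopy equivalence. Then $B(A,F)\to B(A',F)$ is a weak equivalence.
\end{lemma}

\begin{proof}
The functor $\widetilde F(c)=B(\cC_0(-,c),F)$ is projectively cofibrant by the skeletal filtration, and $B(A,F)\cong\int^{\cC_0}A\otimes\widetilde F$. So the first case follows from Proposition \ref{prop:good}.

In the second case, $A\to A'$ induces a levelwise homotopy equivalence of the Reedy fibrant cosimplicial spaces in \eqref{eq:tot}. Thus $\pi_0\cN(B(A',F),T)\to\pi_0\cN(B(A,F),T)$ is a bijection for every $T$, fibrant or not. By the Yoneda lemma in $\pi_0\cN$, the map $B(A,F)\to B(A',F)$ is a homotopy equivalence, and hence a weak equivalence.
\end{proof}

\section{Homotopy functors}\label{sec:homotopy}

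We first define local path objects and prove Theorem \ref{thm:D}. We then deduce Theorem \ref{thm:A}. Throughout, $\cC$ is a small topological category.

\subsection{Local path objects}

A \emph{thickening} of an object $c$ is a functor $d\colon J\to\cC_0$ together with an object $j_0$ such that $d(j_0)=c$, where $J$ is a small category with weakly contractible nerve and $d$ takes every morphism to a homotopy equivalence. We write $\langle d\rangle=\colim_{j}y_{d(j)}$, the colimit being formed in $\cP$. The object $j_0$ determines a \emph{canonical map} $y_c\to\langle d\rangle$.

\begin{definition}\label{def:inessential}
Let $y_c\subseteq K'\subseteq K\subseteq Y_c$ be simplicial subpresheaves. The inclusion $K'\subseteq K$ is \emph{inessential} if it is homotopic in $\cP$ to a composite
\[K'\xrightarrow{\ \rho\ }\langle d\rangle\longrightarrow K,\]
where $d$ is a thickening of $c$ and $\rho|_{y_c}$ is homotopic to the canonical map.
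\end{definition}

\begin{definition}\label{def:local-path}
A \emph{local path object} for $c$ is a set $\cK$ of simplicial subpresheaves of $Y_c$, each containing $y_c$, such that:
\begin{enumerate}[(a),noitemsep]
\item $\cK$ is closed under binary intersections;
\item for some $K\in\cK$, the inclusion $K\subseteq Y_c$ is a pointwise weak equivalence;
\item for every $K\in\cK$, the inclusion $\bigcup_{K'\in\cK(K)}K'\subseteq K$ is a pointwise weak equivalence, where $\cK(K)$ is the poset of those $K'\in\cK$ that are contained in $K$ and for which $K'\subseteq K$ is inessential.
\end{enumerate}
We say that $\cC$ \emph{has local path objects} if every object has one.
\end{definition}

\begin{example}\label{ex:cotensors}
Suppose that $\cC$ has cotensors by $I$. Since $\Delta^n\cong I^n$, it has cotensors by every $\Delta^n$. The simplicial object $d\colon[n]\mapsto c^{\Delta^n}$, with $j_0=[0]$, is a thickening of $c$, and
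\[\langle d\rangle\simeq\cC_0(-,c^{\Delta^\bullet})\cong Y_c\]
under $y_c$. So the identity of $Y_c$ is inessential, and $\{Y_c\}$ is a local path object. This proves Theorem \ref{thm:B}(i).
\end{example}

\begin{proposition}\label{prop:descent}
If $c$ has a local path object, then $\eta_c$ is a local equivalence.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:D}]
The conclusion is self-dual, so we may assume that $\cC$ has local path objects. Now combine Proposition \ref{prop:descent} with Lemma \ref{lem:localization}.
\end{proof}

The proof of the proposition needs two lemmas.

\begin{lemma}\label{lem:union}
Let $J$ be a nonempty set of subpresheaves of a simplicial presheaf that is closed under binary intersections. Then the poset $J$ is weakly contractible, and $\colim_{K\in J}K\to\bigcup_{K\in J}K$ is an equivalence in $\cP$.
\end{lemma}

\begin{proof}
The poset $J$ is cofiltered, hence weakly contractible. The value of the colimit at $x$ is modelled by the diagonal of the bisimplicial set
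\[[n]\mapsto\coprod_{\sigma\in\bigcup_K K(x)_n}N(J_\sigma),\qquad J_\sigma=\{K\in J\mid\sigma\in K(x)_n\}.\]
Each $J_\sigma$ is cofiltered as well, so collapsing the nerves $N(J_\sigma)$ to points induces a weak equivalence on diagonals.
\end{proof}

Recall that a space is $(-1)$-truncated if it is empty or contractible, and $(-2)$-truncated if it is contractible.

\begin{lemma}\label{lem:truncation}
Let $m\geq-1$ and let $X\colon J\to\cS$ be a diagram of $m$-truncated spaces, indexed by a small category. If each projection $\lim X\to X_j$ factors up to homotopy through a contractible space, then $\lim X$ is $(m-1)$-truncated.
\end{lemma}

\begin{proof}
Represent $X$ by a diagram of Kan complexes and compute $\lim X$ as the totalization of its cosimplicial replacement \cite[Ch.\ XI]{BK}. Then $\Tot_0=\prod_jX_j$. For $k\geq1$, the map $\Tot_k\to\Tot_{k-1}$ is a base change of a product of fibrations of the form $X_j^{\Delta[k]}\to X_j^{\partial\Delta[k]}$, and these have $(m-1)$-truncated fibres. It follows that the homotopy fibres of $\lim X\to\prod_jX_j$ are $(m-1)$-truncated.

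By hypothesis, this map is homotopic to the constant map at some point $e$. Its homotopy fibre over $e$ is therefore $\lim X\times\Omega_e\prod_jX_j$, which has $\lim X$ as a retract.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:descent}]
Let $\cK$ be a local path object for $c$. Fix an $n$-truncated local presheaf $Z$ and a point $z\in Z(c)$. For an object $K$ of $\cP_{y_c/}$, let $E(K)$ be the fibre over $z$ of
\[\Map_\cP(K,Z)\to\Map_\cP(y_c,Z)\simeq Z(c).\]
This is an $n$-truncated space. By condition (b), it suffices to show that $E(K)$ is contractible for every $K\in\cK$.

First let $d\colon J\to\cC_0$ be a thickening of $c$. The diagram $j\mapsto Z(d(j))$ inverts all morphisms and $J$ is weakly contractible, so $\lim_jZ(d(j))\to Z(c)$ is an equivalence. Hence $E(\langle d\rangle)$ is contractible. A factorization as in Definition \ref{def:inessential} becomes a factorization in $\cP_{y_c/}$ when we give $\langle d\rangle$ the structure map $\rho|_{y_c}$ and restrict the given homotopy to $y_c$. Consequently, if $K'\subseteq K$ is inessential, then $E(K)\to E(K')$ factors through a contractible space.

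Now let $K\in\cK$. The poset $\cK(K)$ is nonempty by (c), since $K(c)$ is nonempty. It is closed under binary intersections by (a), since a factorization of $K'\subseteq K$ restricts to any smaller member of $\cK$. By (c) and Lemma \ref{lem:union}, we have $K\simeq\colim_{K'\in\cK(K)}K'$. As $\cK(K)$ is weakly contractible, the constant diagram on $Z(c)$ has limit $Z(c)$. Passing to fibres therefore gives
\[E(K)\simeq\lim_{K'\in\cK(K)^\op}E(K').\]
We have just seen that each projection from this limit factors through a contractible space. So if $E(K')$ is $m$-truncated for all $K'\in\cK$, with $m\geq-1$, then Lemma \ref{lem:truncation} shows that $E(K)$ is $(m-1)$-truncated for all $K\in\cK$. Descending induction from $m=n$ completes the proof.
\end{proof}

\subsection{Continuous functors}

Let $\Fun^h(\cC_0,\cN)$ be the category of homotopy functors and natural transformations. Theorem \ref{thm:A} follows from Theorem \ref{thm:D} and the next result.

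\begin{theorem}\label{thm:replacement}
Suppose that $\cC$ is the localization of $\cC_0$, and let $\cN$ be a topological model category. Suppose that $\cN$ is good, or that the hom-spaces of $\cC$ have the homotopy type of CW complexes. Put
\[F^\sharp(c)=B(\cC(-,c),QF).\]
Then the functors
\[(-)^\sharp\colon\Fun^h(\cC_0,\cN)\to\Fun(\cC,\cN)\quad\text{and}\quad(-)_0\colon\Fun(\cC,\cN)\to\Fun^h(\cC_0,\cN)\]
preserve pointwise weak equivalences, and both composites are connected to the identity by natural zigzags of pointwise weak equivalences.
\end{theorem}

\begin{proof}
A continuous functor preserves homotopy equivalences, and these are weak equivalences in $\cN$. So $(-)_0$ takes values in homotopy functors. The functor $F^\sharp$ is continuous because $B(A,QF)$ depends continuously on $A$.

For a homotopy functor $F$, consider the maps
\begin{equation}\label{eq:zigzag}
F(c)\longleftarrow B(|y_c|,QF)\longrightarrow B(|Y_c|,QF)\longrightarrow B(\cC(-,c),QF)=F^\sharp(c),
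\end{equation}
which are natural in $c\in\cC_0$ and in $F$. The first is the augmentation followed by $QF(c)\to F(c)$, so it is a weak equivalence. The second is a weak equivalence by Lemmas \ref{lem:localization} and \ref{lem:bar-local}. The third is induced by the maps $|\Sing\cC(x,c)|\to\cC(x,c)$. These are weak equivalences, and they are homotopy equivalences if the hom-spaces have CW homotopy type. So the third map is a weak equivalence by Lemma \ref{lem:bar-weight}. Thus $F$ is naturally equivalent to $(F^\sharp)_0$. In particular, $(-)^\sharp$ preserves pointwise weak equivalences.

If $G$ is continuous, the maps $\cC(x,c)\otimes QG(x)\to\cC(x,c)\otimes G(x)\to G(c)$ induce a map $(G_0)^\sharp\to G$ of continuous functors, natural in $G$. Its composite with the two rightward maps in \eqref{eq:zigzag} is the leftward map. By two-out-of-three it is a pointwise weak equivalence.
\end{proof}

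The Quillen equivalence of \cite[\S3.2]{Blom} extends in the same generality.

\begin{corollary}
In the situation of Theorem \ref{thm:replacement}, suppose that the projective model structures on $\Fun(\cC,\cN)$ and $\Fun(\cC_0,\cN)$ exist. Suppose also that the latter has a left Bousfield localization whose fibrant objects are the pointwise fibrant homotopy functors. Then $(-)_0$ is a right Quillen equivalence from $\Fun(\cC,\cN)$ to this localization.
\end{corollary}

\begin{proof}
The functor $(-)_0$ is right Quillen for the projective model structures, and it takes fibrant objects to fibrant objects of the localization. It is therefore right Quillen into the localization, as in the proof of \cite[Lem.\ 2.22]{Blom}. The homotopy category of the localization is obtained from $\Fun^h(\cC_0,\cN)$ by inverting the pointwise weak equivalences, so the right derived functor is an equivalence by Theorem \ref{thm:replacement}.
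\end{proof}

\section{Functors on compact spaces}\label{sec:compact}

We now construct local path objects in categories that need not contain any cylinders. We treat continuous maps first and then adapt the argument to smooth maps.

\subsection{Continuous maps}

\begin{definition}\label{def:compacta}
A \emph{category of compacta} is a small topological category $\cC$ in which each object has an underlying compact Hausdorff space, denoted by the same letter, and each $\cC(x,c)$ is a subspace of $\Map(x,c)$, with the usual identities and composition. We require the following closure property.
\begin{itemize}
\item[(R)] If $\sigma\colon\Delta^n\to\cC(x,c)$ and $u\colon x\to\Delta^n$ are continuous, then the map $p\mapsto\sigma(u(p))(p)$ belongs to $\cC(x,c)$.
\end{itemize}
\end{definition}

For a family $\sigma\colon T\to\cC(x,c)$ we write $\sigma(t,p)=\sigma(t)(p)$. The \emph{track} of a point $p\in x$ is the subset $\sigma(T\times\{p\})$ of $c$. The \emph{support} $\supp\sigma$ is the closure of the union of all tracks that have more than one point. Note that it is a subset of the \emph{target} $c$.

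\begin{definition}\label{def:collapsible}
An object $c$ of a category of compacta is \emph{locally collapsible} if, for every $s\in c$ and every open $U\ni s$, there is a path $\varphi\colon I\to\cC(c,c)$ such that $\varphi_0=\id$, $\supp\varphi\subseteq U$, and $\varphi_1$ is constant on a neighbourhood of $s$.
\end{definition}

For an open set $U\subseteq c$, put
\[K_U(x)_n=\{\sigma\colon\Delta^n\to\cC(x,c)\mid\supp\sigma\subseteq U\}.\]
Neither simplicial operators nor precomposition with a morphism $x'\to x$ can enlarge a support, so $K_U$ is a simplicial subpresheaf of $Y_c$. We have
\begin{equation}\label{eq:KU}
K_\varnothing=y_c,\qquad K_c=Y_c,\qquad K_U\cap K_V=K_{U\cap V}.
\end{equation}

\begin{theorem}\label{thm:compacta}
If $c$ is a locally collapsible object of a category of compacta, then the presheaves $K_U$, for $U\subseteq c$ open, form a local path object for $c$.
\end{theorem}

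We deduce this from two propositions. As in manifold calculus \cite{Weiss}, the relevant covers are the \emph{Weiss covers} of $U$: families of open subsets of $U$ such that every finite subset of $U$, including the empty one, lies in some member.

\begin{proposition}\label{prop:collapse}
Let $c$ be locally collapsible and let $U\subseteq c$ be open. The open sets $V\subseteq U$ for which $K_V\subseteq K_U$ is inessential form a Weiss cover of $U$.
\end{proposition}

\begin{proposition}\label{prop:fragmentation}
Let $x$ and $c$ be objects of a category of compacta, and let $\cV$ be a Weiss cover of an open set $U\subseteq c$. Then $\bigcup_{V\in\cV}K_V(x)\subseteq K_U(x)$ is a weak equivalence.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:compacta}]
Conditions (a) and (b) of Definition \ref{def:local-path} follow from \eqref{eq:KU}. If $K_V\subseteq K_U$, then $K_V=K_{U\cap V}$, so in condition (c) we need only consider open sets $V\subseteq U$. That condition then follows by applying Proposition \ref{prop:fragmentation} to the Weiss cover of Proposition \ref{prop:collapse}.
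\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:collapse}]
Let $S\subseteq U$ be finite. Choose pairwise disjoint open neighbourhoods $U_s\subseteq U$ of the points $s\in S$. Choose paths $\varphi^s$ as in Definition \ref{def:collapsible}, with $\supp\varphi^s\subseteq U_s$ and with $\varphi^s_1$ constant on an open neighbourhood $V_s\subseteq U_s$ of $s$. Since $\varphi^s_0=\id$, each $\varphi^s_t$ maps $U_s$ into itself and is the identity outside $U_s$. Let $\varphi_t$ be the composite of the maps $\varphi^s_t$, and let $V=\bigcup_sV_s$. Then $S\subseteq V$, $\varphi_0=\id$, $\supp\varphi\subseteq U$, and $\varphi_1$ is locally constant on $V$.

If $\sigma\in K_V(x)_n$, then every track of $\sigma$ is a point or a connected subset of $V$. So every track of $\varphi_1\sigma$ is a point. Composition with $\varphi_1$ therefore defines a map
\[\rho\colon K_V\to y_c.\]
Regard the homotopy equivalence $\varphi_1\colon c\to c$ as a thickening $d\colon[1]\to\cC_0$ with $j_0=0$. Then $\langle d\rangle\simeq y_c$, and the canonical map is composition with $\varphi_1$, which is $\rho|_{y_c}$.

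It remains to compare $\rho$ with the inclusion. For $\sigma\in K_V(x)_n$ and $\alpha\in\Delta[1]_n$, viewed as an affine map $\Delta^n\to I$, consider the simplex $t\mapsto\varphi_{\alpha(t)}\circ\sigma(t)$. Its support lies in $\supp\sigma\cup\supp\varphi\subseteq U$. This defines a simplicial homotopy $K_V\times\Delta[1]\to K_U$ from the inclusion to the composite of $\rho$ with $y_c\subseteq K_U$.
\end{proof}

The proof of Proposition \ref{prop:fragmentation} uses the following two lemmas. We regard a simplicial complex with totally ordered vertices as a simplicial set.

\begin{lemma}\label{lem:deformation}
Let $L'\subseteq L\subseteq\Sing T$ be simplicial subsets, where $T$ is a space. Suppose that for every pair $(P,P_0)$ of finite ordered simplicial complexes and every map $(P,P_0)\to(L,L')$, with adjoint $g\colon|P|\to T$, there exist
\begin{enumerate}[(a),noitemsep]
\item an ordered triangulation of $|P|\times I$ that restricts to $P$ on $|P|\times\{0\}$ and has $|P_0|\times I\cup|P|\times\{1\}$ as a subcomplex, and
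\item a homotopy $H\colon|P|\times I\to T$ starting at $g$, whose restriction to each simplex belongs to $L$, and belongs to $L'$ if the simplex lies in this subcomplex.
\end{enumerate}
Then $L'\subseteq L$ is a weak equivalence.
\end{lemma}

\begin{proof}
We must deform an arbitrary map $(D^n,S^{n-1})\to(|L|,|L'|)$, with $n\geq0$, through maps of pairs to a map into $|L'|$. Apply Kan's fibrant replacement $\Ex^\infty$ \cite[\S III.4]{GJ}. The given homotopy class is then represented by a map $(\Delta[n],\partial\Delta[n])\to(\Ex^kL,\Ex^kL')$ for some $k$. This map factors through $\Ex^k(f)$, where
\[f\colon(P,P_0)=(\sd^k\Delta[n],\sd^k\partial\Delta[n])\to(L,L')\]
is its adjoint. Since $\id\to\Ex^k$ is a natural weak equivalence, the given map factors through $|f|$ up to homotopy of pairs. The data (a) and (b) for $f$ define a simplicial map from the triangulated cylinder to $L$. Its realization deforms $|f|$, through maps of pairs, to a map into $|L'|$.
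\end{proof}

If $P'$ is a linear subdivision of $P$, then $|P|\times I$ has a linear triangulation that is $P$ at the bottom and $P'$ at the top, and in which $\sigma\times I$ is a subcomplex for every simplex $\sigma$ of $P$. It is constructed by induction on $\dim\sigma$, by coning off the boundary of $\sigma\times I$ from an interior point. We order its vertices in any way that extends the order of $P$, and call it a \emph{cylinder from $P$ to $P'$}.

\begin{lemma}\label{lem:cover}
Let $c$ be a compact Hausdorff space, $\cV$ a Weiss cover of an open set $U\subseteq c$, and $\Sigma\subseteq U$ a compact set. For every $m\geq1$ there is an open cover $\cO$ of $c$ such that, for all $O_1,\dots,O_m\in\cO$, the set $\Sigma\cap(\overline{O_1}\cup\dots\cup\overline{O_m})$ lies in a member of $\cV$.
\end{lemma}

\begin{proof}
By the regularity of $c$ and the compactness of $\Sigma^m$, there are finitely many $V_j\in\cV$ and open sets $W_j$ with $\overline{W_j}\subseteq V_j$ such that the powers $W_j^m$ cover $\Sigma^m$. Let $\cO$ consist of the open sets $O$ such that, for each $j$, the closure $\overline O$ is contained in $V_j$ or disjoint from $\overline{W_j}$. These cover $c$, again by regularity.

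Given $O_1,\dots,O_m\in\cO$, choose a point in each nonempty set $\Sigma\cap\overline{O_i}$. If there are no such sets, any member of $\cV$ will do. Otherwise the chosen points lie in a common $W_j$, and then the corresponding sets $\overline{O_i}$ all lie in $V_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:fragmentation}]
We may assume that $x$ is nonempty. We verify the hypothesis of Lemma \ref{lem:deformation}. So let $g\colon|P|\to\cC(x,c)$ be a map such that $\supp(g|_\sigma)\subseteq U$ for every simplex $\sigma$ of $P$, and such that $\supp(g|_\sigma)$ lies in a member of $\cV$ if $\sigma$ belongs to $P_0$. Regard $|P|$ as a union of faces of
\[\Delta^m=\{(t_1,\dots,t_m)\mid0\leq t_1\leq\dots\leq t_m\leq1\}\]
for some $m\geq1$, and give it the maximum metric.

\emph{Step 1: choice of scales.} Let $\Sigma\subseteq U$ be the union of the finitely many compact sets $\supp(g|_\sigma)$, and choose $\cO$ as in Lemma \ref{lem:cover}. Since $|P|$ and $x$ are compact, there are a number $\varepsilon>0$ and an open cover $X_1,\dots,X_r$ of $x$ with the following property:
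\begin{equation}\label{eq:small}
\text{if $D\subseteq|P|$ has diameter at most $\varepsilon$, then each $g(D\times X_k)$ lies in a member of $\cO$.}
\end{equation}
Choose a partition of unity $\lambda_1,\dots,\lambda_r$ subordinate to this cover. Choose an integer $\ell\geq3/\varepsilon$, put $q=\ell r$, and extend the sequences $X_k$ and $\lambda_k$ periodically to $1\leq k\leq q$.

\emph{Step 2: the homotopy.} Fix a smooth nondecreasing function $b\colon\bbR\to I$ that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $p\in x$, define $h_p\colon I\to I$ by
\[h_p(u)=\frac1\ell\sum_{k=1}^q\lambda_k(p)\,b(qu-k+1).\]
This function is nondecreasing and fixes $0,1/\ell,2/\ell,\dots,1$. In particular,
\begin{equation}\label{eq:close}
|h_p(u)-u|\leq1/\ell\quad\text{for all }u\in I.
\end{equation}
Moreover, $h_p$ is constant on $[(k-1)/q,k/q]$ unless $p\in X_k$. For $s\in I$, let $\theta_{p,s}\colon\Delta^m\to\Delta^m$ apply the function $(1-s)\id+sh_p$ to each coordinate. This is Thurston's fragmentation homotopy. We have repeated the partition of unity $\ell$ times in order to obtain \eqref{eq:close}.

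The faces of $\Delta^m$ are defined by equalities between consecutive terms of the sequence $0,t_1,\dots,t_m,1$. So $\theta_{p,s}$ maps each closed face into itself, and we can define
\[H(t,s)(p)=g(\theta_{p,s}(t),p).\]
By (R), this is a homotopy $H\colon|P|\times I\to\cC(x,c)$, and it starts at $g$. For a simplex $\sigma$ of $P$, the track of $p$ under $H|_{\sigma\times I}$ is contained in its track under $g|_\sigma$. Hence
\begin{equation}\label{eq:support}
\supp(H|_{\sigma\times I})\subseteq\supp(g|_\sigma)\subseteq\Sigma.
\end{equation}

\emph{Step 3: supports at time $1$.} Choose a linear subdivision $P'$ of $P$ that refines the decomposition of $|P|$ by the hyperplanes $t_i=k/q$. A simplex $\tau$ of $P'$ lies in a cube $\prod_{i=1}^m[(k_i-1)/q,k_i/q]$. Thus $\theta_{p,1}$ is constant on $\tau$ unless $p\in X_{k_1}\cup\dots\cup X_{k_m}$. By \eqref{eq:close}, the set $D=\bigcup_{p\in x}\theta_{p,1}(\tau)$ has diameter at most $1/q+2/\ell\leq\varepsilon$. By \eqref{eq:small}, there are $O_i\in\cO$ with $g(D\times X_{k_i})\subseteq O_i$. So every track of $H|_{\tau\times\{1\}}$ with more than one point lies in some $O_i$. Together with \eqref{eq:support}, this gives
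\[\supp(H|_{\tau\times\{1\}})\subseteq\Sigma\cap(\overline{O_1}\cup\dots\cup\overline{O_m}),\]
and the right-hand side lies in a member of $\cV$.

Finally, triangulate $|P|\times I$ as a cylinder from $P$ to $P'$. By \eqref{eq:support}, the restriction of $H$ to any simplex has support in $U$, and it has support in a member of $\cV$ if the simplex lies in $|P_0|\times I$. Step 3 gives the same for the simplices in $|P|\times\{1\}$. So Lemma \ref{lem:deformation} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(ii) and (iii)]
Let $\cC$ be one of these categories, or a subcategory whose hom-spaces are unions of path components. The map in (R) is continuous, and it is pointed in case (iii). Contracting $\Delta^n$ to a vertex $v$ connects it to $\sigma(v)$ by a path of such maps. So $\cC$ is a category of compacta. By Theorem \ref{thm:compacta}, it remains to show that each object $c$ is locally collapsible.

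Let $U$ be an open neighbourhood of $s\in c$, and choose an open $U'\ni s$ with $\overline{U'}\subseteq U$. There are an open $V\ni s$ and a homotopy $\psi\colon V\times I\to U'$ from the inclusion to a constant map. Choose a function $\chi\colon c\to I$ that equals $1$ near $s$ and vanishes outside a compact subset of $V$. Put
\[\varphi_t(p)=\psi(p,t\chi(p))\ \text{ for }p\in V,\qquad\varphi_t(p)=p\ \text{ for }p\notin V.\]
This is a path starting at the identity, its support lies in $\overline{U'}$, and $\varphi_1$ is constant near $s$. This settles case (ii).

In case (iii), we must arrange that each $\varphi_t$ is pointed. If $s$ is not the basepoint, we choose $V$ so that it misses the basepoint. If $s$ is the basepoint, we embed $c$ in a Banach space, choose a retraction $\pi\colon O\to c$ from an open neighbourhood, and take $\psi(p,t)=\pi((1-t)p+ts)$ on a sufficiently small $V$.
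\end{proof}

\begin{example}\label{ex:no-cylinders}
Let $\cC$ be a full subcategory of finite CW complexes whose dimensions have a finite maximum $d\geq1$, attained by $c$. Then $\cC$ has local path objects, but it has neither tensors nor cotensors by $I$. Indeed, a tensor $e=I\otimes c$ would come with a map $I\times c\to e$ through which every map $I\times c\to c$ factors. Such maps separate points, because $c$ contains an arc. So $I\times c$ would embed in $e$, which is impossible for dimension reasons. A cotensor $e$ would come with a map $e\to\Map(I,c)$ through which every map $c\to\Map(I,c)$ factors. This map would be surjective, whereas $\Map(I,c)$ is not compact.
\end{example}

\subsection{Smooth maps}

Smooth maps do not satisfy (R). We get around this by using only smooth simplices, as condition (b) of Definition \ref{def:local-path} allows. For a closed smooth manifold $x$ and a smooth manifold $c$, call a simplex $\Delta^n\to C^\infty(x,c)$ \emph{smooth} if its adjoint $\Delta^n\times x\to c$ is smooth. The following fact is well known.

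\begin{lemma}\label{lem:smooth}
If $x$ and $c$ are closed, the inclusion of the smooth simplices into $\Sing C^\infty(x,c)$ is a weak equivalence.
\end{lemma}

\begin{proof}
The manifold $c$ is a smooth retract of an open set $O\subseteq\bbR^k$. So it suffices to prove the statement for $T=C^\infty(x,O)$, which is open in the Fr\'echet space $C^\infty(x,\bbR^k)$. We use Lemma \ref{lem:deformation}. Let $g\colon|P|\to T$ be smooth on the simplices of $P_0$. Choose a subdivision $P'$ so fine that $g$ maps each of its simplices into a convex subset of $T$. Let $g'$ be the map that agrees with $g$ on the vertices of $P'$ and is affine on its simplices.

Let $H$ be stationary on $|P|\times[0,\frac12]$ and the linear homotopy from $g$ to $g'$ on $|P|\times[\frac12,1]$. Triangulate the first half as a cylinder from $P$ to $P'$ and the second as a cylinder from $P'$ to $P'$. Then $H$ is smooth on every simplex of $|P_0|\times I\cup|P|\times\{1\}$.
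\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}(iv)]
Let $K_U^\infty\subseteq Y_c$ consist of the smooth simplices with support in $U$. These subpresheaves contain $y_c$, and $K_U^\infty\cap K_V^\infty=K_{U\cap V}^\infty$. The inclusion $K_c^\infty\subseteq Y_c$ is a pointwise weak equivalence by Lemma \ref{lem:smooth}. It remains to check that Propositions \ref{prop:collapse} and \ref{prop:fragmentation} hold for the $K_U^\infty$.

For the first, take a coordinate ball centred at $s$ whose closure lies in $U_s$, and a smooth function $\chi\colon c\to I$ that is compactly supported in this ball and equals $1$ near $s$. Put $\varphi^s_t(p)=(1-t\chi(p))p$ in the ball and $\varphi^s_t(p)=p$ elsewhere. This is smooth in $(t,p)$, so the simplicial homotopy in the proof of Proposition \ref{prop:collapse} preserves smooth simplices.

For the second, choose the partition of unity to be smooth. Then $\theta_{p,s}(t)$ is smooth in $(t,s,p)$. Since $g$ is smooth on $\sigma\times x$ for each simplex $\sigma$ of $P$, the homotopy $H$ is smooth on $\sigma\times I\times x$. This replaces the appeal to (R). It also shows that $H$ is smooth on every simplex of the cylinder from $P$ to $P'$. The estimates of supports are unchanged.

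All these homotopies stay in the path components in which they start. So the argument also applies to subcategories whose hom-spaces are unions of path components.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
By Theorems \ref{thm:A} and \ref{thm:B}, it suffices to check that the hom-spaces have CW homotopy type. A compact ANR $c$ is a retract of an open subset $O$ of a Banach space $E$, and in the pointed case we may take the basepoint to be $0$. The space of (pointed) maps $x\to c$ is then a retract of the space of (pointed) maps $x\to O$, which is open in the Banach space of (pointed) maps $x\to E$. Likewise, $C^\infty(x,c)$ is a retract of an open subset of a Fr\'echet space. A retract of an open subset of a metrizable locally convex space is an ANR, and every ANR has CW homotopy type \cite{Milnor,Palais}.
\end{proof}

\subsection{Digression: discrete monoids}

For a topological monoid $M$, we take $BM$ to be the classifying space of the simplicial monoid $\Sing M$. Corollary \ref{cor:E} is a special case of the following.

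\begin{theorem}
Let $X$ be an object of one of the kinds listed in Theorem \ref{thm:B}(ii)--(iv), and let $M$ be a submonoid of its endomorphism monoid that is a union of path components. Then $B(M^\delta)\to BM$ is a weak homotopy equivalence.
\end{theorem}

\begin{proof}
Let $\cC$ be the category with the single object $X$ and with $\cC(X,X)=M$. By Theorems \ref{thm:B} and \ref{thm:D}, the functor $\cC_0\to\cC_\infty$ is a localization. It therefore becomes an equivalence when all morphisms on both sides are inverted. The resulting map of $\infty$-groupoids is $B(M^\delta)\to BM$.
\end{proof}

\begin{example}
The rotations are a deformation retract of the space of degree one maps $S^1\to S^1$. Hence the \emph{discrete} monoid of continuous, or of smooth, degree one self-maps of the circle has classifying space $\mathbb{CP}^\infty$ up to homotopy.
\end{example}

\section{Counterexamples}\label{sec:counter}

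We end with three homotopy functors that are not equivalent to continuous ones. The first shows that Theorem \ref{thm:A} needs some condition on $\cN$ or on the hom-spaces of $\cC$.

\begin{example}
Let $\cN$ be $\Top$ with the Str\o m model structure, whose weak equivalences are the homotopy equivalences. This model structure is monoidal \cite[Thm.\ 17.1.1]{MP}. Every (trivial) Quillen cofibration is a (trivial) cofibration in it, so $\cN$ is a topological model category.

Let $X=\{0\}\cup\{1/n\mid n\geq1\}\subseteq\bbR$, and let $\cC$ be the full subcategory of $\Top$ on the spaces $I^n$ and $X\times I^n$ for $n\geq0$. It has tensors by $I$. Let $F$ be the homotopy functor that sends a space to its discrete set of path components.

Suppose that $F$ is equivalent to a continuous functor $G$. Then there are homotopy equivalences $\alpha_c\colon G(c)\to F(c)$ that are natural up to homotopy. They are strictly natural, since their targets are discrete. Choose $a\in G(*)$. The continuous map
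\[X=\cC(*,X)\to F(X)=X^\delta,\qquad f\mapsto\alpha_X(G(f)(a)),\]
is the identity on underlying sets by naturality. This is impossible, as $X$ is not discrete. In particular, the Str\o m model structure is not good.
\end{example}

In the other two examples, $\cN$ is $\Top$ with the Quillen model structure. They concern the two hypotheses in Theorem \ref{thm:B}(ii).

\begin{example}[Local contractibility]
Let $\cC$ be the full subcategory of $\Top$ on the compact subset
\[c=(I\times\{0\})\cup\{(j/n,1/n)\mid n\geq1,\ 0\leq j\leq n\}\]
of the plane. A self-map of $c$ that is homotopic to the identity fixes the isolated points. These are dense, so the map is the identity. Hence every homotopy equivalence in $\cC$ is an isomorphism, and every functor on $\cC_0$ is a homotopy functor.

Let $F=\cC_0(c,-)$, with the discrete topology. The constant self-maps with values $(0,0)$ and $(1,0)$ are homotopic, but they induce different maps on $\pi_0F(c)$. So $F$ is not equivalent to a continuous functor.
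\end{example}

\begin{example}[Compactness]
Let $\cC$ be the full subcategory of $\Top$ on the circle $S^1$ and the discrete space $\bbN$. We obtain a second topological category $\cC'$ with the same underlying category by extending all maps to the Stone--\v Cech compactifications and topologizing $\cC'(x,c)$ as a subspace of $\Map(\beta x,\beta c)$. The two categories have the same homotopy equivalences, namely the bijections of $\bbN$ and the self-maps of $S^1$ of degree $\pm1$.

We have $\cC'(x,S^1)=\Map(\beta x,S^1)$. Every singular simplex of $\cC'(x,\bbN)$ is constant, because $\beta\bbN$ is totally disconnected. So $\cC'$ is a category of compacta. In it, $S^1$ has a local path object by Theorem \ref{thm:compacta}, and $\bbN$ has one because $y_\bbN=Y_\bbN$. By Theorem \ref{thm:D}, the homotopy functor
\[F=\cC'(\bbN,-)\colon\cC_0\to\Top\]
is corepresented by $\bbN$ on the localization of $\cC_0$. By the Yoneda lemma, any endomorphism of $F$ in $\Fun(\cC_0,\cS)$ that preserves the path component of $\id_\bbN$ is therefore homotopic to the identity.

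Suppose that $F$ is equivalent to a functor $G$ that is continuous on $\cC$. A point of $G(\bbN)$ in the path component corresponding to $\id_\bbN$ determines a natural map $\cC(\bbN,-)\to G$. By the previous paragraph, the composite
\[F\to\cC(\bbN,-)\to G\simeq F\]
is homotopic to the identity. Evaluate it at $S^1$ and take fundamental groups. This shows that the subgroup of bounded sequences in $\bbZ^\bbN$, which is the group of continuous functions $\beta\bbN\to\bbZ$, is a retract of $\bbZ^\bbN$. Evaluation at a point of $\beta\bbN\setminus\bbN$ then extends to a nonzero homomorphism $\bbZ^\bbN\to\bbZ$ that vanishes on all finitely supported sequences. By Specker's theorem \cite{Specker}, there is no such homomorphism.
\end{example}

\end{document}
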